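\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\CA}{\mathfrak{ca}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
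\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Strong generation of singularity categories]{Strong generation of singularity categories beyond isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian ring. When $R$ has finite Krull dimension, we prove that the annihilator of its singularity category and its cohomological annihilator have the same radical, with explicit bounds. We use this to extend the criterion of Dey, Liu, Mifune, and Otake for strong generation of the singularity category from isolated singularities to singular loci of any dimension. In particular, we determine exactly when the singularity categories of all the domains $R/\p$ have strong generators. Finally, we construct a one-dimensional local ring whose singularity category has a strong generator, although its bounded derived category has none.
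\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring. Strong generation of the module category $\mo(R)$ and of the bounded derived category $\D^f(R)$ is tied to the cohomological annihilator $\CA(R)$ of Iyengar and Takahashi \cite{IT}. Dey, Lank, and Takahashi \cite{DLT} proved that $\mo(R/\p)$ has a strong generator for all prime ideals $\p$ precisely when $\CA(R/\p)\neq0$ for all $\p$.

For the singularity category $\D_{\sg}(R)$, the corresponding ideal is $\ann_R\D_{\sg}(R)$. Suppose that $R$ is non-regular with isolated singularities. Dey, Liu, Mifune, and Otake \cite[Theorem 1.1(2)]{DLMO} showed that $\D_{\sg}(R)$ has a strong generator if and only if $R/\ann_R\D_{\sg}(R)$ is Artinian, if and only if $\mo(R)$ has a point-wise strong generator (cf.\ \ref{generators}). This gives a positive answer to the following question when $\dim(R)\leq1$; the general case is raised in \cite[Remark 4.23]{DLMO}.

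\begin{Question}
Assume $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ for all $\p\in\Spec(R)$. Must every $\D_{\sg}(R/\p)$ have a strong generator?
\end{Question}

An element of $\ann_R\D_{\sg}(R)$ kills $\Ext^n_R(M,-)$ from a degree $n$ that depends on $M$, whereas $\CA(R)$ requires a single degree for all $M$. The two ideals are equal for Gorenstein rings of finite Krull dimension \cite{Esentepe}. They have the same radical for quasi-excellent rings of finite Krull dimension \cite[Corollary 4.14]{DLMO} and, by recent work of Dey \cite{Dey}, for local rings. Our first result needs only finite Krull dimension, which cannot be omitted by \cite[Example 3.6]{DLMO}.

\begin{theorem}\label{T1} (See \ref{uniform})
Assume $\dim(R)\leq d$ for an integer $d\geq1$. Then
$$\sqrt{\ann_R\D_{\sg}(R)}=\sqrt{\CA(R)}=\sqrt{\CA^{2d}(R)}.$$
If $R$ is reduced, then $(\ann_R\D_{\sg}(R))^{d+1}\subseteq\CA^{2d}(R)$.
\end{theorem}

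The passage from local to arbitrary rings requires an exponent and a degree that are uniform over all maximal ideals, and the proof supplies both. Theorem \ref{T1} leads to our main result on generation.

\begin{theorem}\label{T2} (See \ref{finite sing}, \ref{main}, and \ref{all primes})
Let $R$ be a commutative Noetherian ring.
\begin{enumerate}
\item If $\D_{\sg}(R)$ has a strong generator, then $\Sing(R)$ has finite dimension.
\item Assume $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ for all $\p\in\Sing(R)$. The following are equivalent.
\begin{enumerate}
\item $\D_{\sg}(R)$ has a strong generator.
\item $V(\ann_R\D_{\sg}(R))=\Sing(R)$, and this set has finite dimension.
\item $\mo(R)$ has a point-wise strong generator.
\end{enumerate}
When $\dim(R)<\infty$, they hold if and only if $\mo(R)$ has a strong generator, if and only if $\D^f(R)$ has one.
\item $\D_{\sg}(R/\p)$ has a strong generator for all $\p\in\Spec(R)$ if and only if $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ and $\dim\Sing(R/\p)<\infty$ for all $\p\in\Spec(R)$.
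\end{enumerate}
\end{theorem}

For isolated singularities the rings $R/\p$ in (2) are fields, so (2) contains \cite[Theorem 1.1(2)]{DLMO}. It also strengthens that result in finite Krull dimension, by producing a strong generator of $\mo(R)$. By (3), the Question has a positive answer in every finite Krull dimension. In that case $\D_{\sg}(R)$ itself has a strong generator, which was left open in \cite{DLMO} even in dimension one. In infinite Krull dimension the answer is negative; see Example \ref{infinite example}.

One would like to drop the hypothesis in (2), and to conclude that $\D_{\sg}(R)$ and $\D^f(R)$ are strongly generated together whenever $\dim(R)<\infty$. Our last result shows that this is false.

\begin{theorem}\label{T3} (See \ref{counterexample})
There is a one-dimensional Cohen--Macaulay local ring $R$ such that $\D_{\sg}(R)$ has a strong generator, $\D^f(R)$ has no strong generator, and $\mo(R)$ has no point-wise strong generator.
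\end{theorem}

We do not obtain a criterion for strong generation of $\D_{\sg}(R)$ when the hypothesis in (2) fails. We also do not know whether $\CA(R)=\ann_R\D_{\sg}(R)$ always holds in finite Krull dimension; see however Proposition \ref{square}.

\section{Notation and Terminology}

Throughout, $R$ is a commutative Noetherian ring, and our notation follows \cite{DLMO}. We write $\Omega^n_R(M)$ for an $n$-th syzygy of $M$ and $\Sing(R)$ for the singular locus. Subscripts on complexes denote homological degrees.

\begin{chunk}\label{generators}
\textbf{Strong generators.}
For an object $G$ of a triangulated category, $\thick^t(G)$ consists of the direct summands of objects built by $t-1$ cones from finite sums of shifts of $G$. If this is the whole category for some $t$, then $G$ is a \emph{strong generator}.

For $G\in\mo(R)$, let $|G|_1$ consist of the direct summands of finite sums of copies of $G$. Let $|G|_t$ consist of the direct summands of extensions of a module in $|G|_1$ by a module in $|G|_{t-1}$. The category $\mo(R)$ \emph{has a strong generator} if $\Omega^s_R(\mo(R))\subseteq|G|_t$ for some $G,s,t$. It has a \emph{point-wise strong generator} if this holds with $G,t$ fixed and $s$ allowed to depend on the module.

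A strong generator of $\mo(R)$ yields one of $\D^f(R)$ by \cite[Corollary 4.6 and Lemma 7.1]{IT}, and hence one of $\D_{\sg}(R)$. Every object of $\D_{\sg}(R)$ is a shift of a module, so a point-wise strong generator is also a strong generator of $\D_{\sg}(R)$.
\end{chunk}

\begin{chunk}\label{facts}
\textbf{Annihilators.}
For $M\in\mo(R)$, set $\ca^n_R(M)=\ann_R\Ext_R^{\geq n}(M,\mo(R))$ and $\ca_R(M)=\bigcup_n\ca^n_R(M)$. Set $\CA^n(R)=\bigcap_M\ca^n_R(M)$ and $\CA(R)=\bigcup_n\CA^n(R)$. An element $x$ lies in $\ann_R\D_{\sg}(R)$ if multiplication by $x$ on each $X\in\D^f(R)$ factors through a perfect complex. We use the following facts from \cite[3.8, 4.2, 4.3, 4.9, and 4.24]{DLMO}; the equality in (3) is due to Liu \cite{Liu}.
\begin{enumerate}
\item For $n\geq1$, one has $\ca^n_R(M)=\ann_R\underline{\End}_R(\Omega_R^{n-1}(M))$, and this ideal commutes with localization.
\item $\ca_R(M)$ is the annihilator of $M$ in $\D_{\sg}(R)$, and
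$$\CA(R)\subseteq\ann_R\D_{\sg}(R)=\bigcap_{M\in\mo(R)}\ca_R(M).$$
In particular, $\ann_R\D_{\sg}(R)$ annihilates the singularity category of every localization of $R$.
\item $\Sing(R)\subseteq V(\ann_R\D_{\sg}(R))$, with equality if $\D_{\sg}(R)$ has a strong generator.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{DLT}
\textbf{The criterion of Dey, Lank, and Takahashi.}
By \cite[Theorem 1.1]{DLT}, if $\CA(R/\p)\neq0$ for all $\p\in\Spec(R)$, then $\mo(R/I)$ has a strong generator for every ideal $I$.
\end{chunk}

\begin{chunk}\label{ghost}
\textbf{The ghost lemma.}
Let $T\to T'\to T''$ be natural transformations of homological functors on a triangulated category, and let $X'\to X\to X''\to$ be an exact triangle. If the first transformation vanishes on $X''$ and the second on $X'$, a diagram chase shows that their composite vanishes on $X$. Thus a composite of $t$ transformations, each vanishing on all shifts of $G$, vanishes on $\thick^t(G)$; cf.\ \cite{Rouquier}.
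\end{chunk}

\section{Uniform annihilation of cohomology}

In this section we prove Theorem \ref{T1}. We first obtain a uniform degree after base change to discrete valuation rings, and then descend from a blowup. In the next two lemmas, $\fa$ is any ideal contained in $\ann_R\D_{\sg}(R)$.

\begin{lemma}\label{valuation}
Let $(R,\m)$ be local with $\dim(R)\leq d$. Let $R\to V$ be a local homomorphism to a discrete valuation ring with $\m V\neq0$. Then $\fa\cdot\Tor^R_i(M,V)=0$ for all $M\in\mo(R)$ and $i\geq d$.
\end{lemma}

\begin{proof}
We may assume that $V$ is complete, so that the map extends to $\widehat R\to V$. Let $\q$ be the kernel of this extension and $K$ the fraction field of $V$. Let $E$ be the injective hull of $R/\m$, and $D$ a normalized dualizing complex of $\widehat R$. Since $E\cong\mathrm R\Gamma_\m(D)$ and $\mathrm R\Gamma_\m(V)\cong(K/V)[-1]$, we have
$$E\lo_RV\cong E\lo_{\widehat R}V\cong(D\lo_{\widehat R}V)\lo_V(K/V)[-1].$$
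The homology of $D$ lies in degrees $0,\dots,d$, and $D_\q\neq0$. Let $j\leq d$ be the lowest degree in which $D_\q$ has homology. By Nakayama's lemma, the finitely generated $V$-module $\h_j(D\lo_{\widehat R}V)$ has positive rank. Every complex in $\D(V)$ is the sum of its shifted homology modules, so $V[j]$ is a direct summand of $D\lo_{\widehat R}V$. Hence $(K/V)[j-1]$ is a direct summand of $E\lo_RV$.

The natural map
$$\theta_X\colon\RHom_R(X,E)\lo_RV\longrightarrow\RHom_R(X,E\lo_RV)$$
is invertible for perfect $X$. For $x\in\fa$, multiplication by $x$ on $M$ factors through a perfect complex. By naturality, $x\cdot\Ext^n_R(M,E\lo_RV)$ lies in the image of $\h^n(\theta_M)$. The source of $\theta_M$ is $\Hom_R(M,E)\lo_RV$, which has no cohomology in positive degrees. Therefore, for every $n\geq1$, the element $x$ kills $\Ext^n_R(M,E\lo_RV)$, and hence its direct summand
$$\Ext_R^{n+j-1}(M,K/V)\cong\Hom_V(\Tor^R_{n+j-1}(M,V),K/V).$$
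As $K/V$ is an injective cogenerator over $V$, the assertion follows.
\end{proof}

Splittings up to a fixed element, as in the next lemma, are central to the work of Ma, McDonald, R.G., and Schwede \cite{MMRS} on uniformity in excellent rings. Here we obtain them from a trace map. The lemma is a derived analogue of Dey's result \cite{Dey} that $\ann_R\D_{\sg}(R)$ lies in the conductor when $R$ is reduced.

\begin{lemma}\label{trace}
Let $\p_1,\dots,\p_m$ be the minimal primes of $R$ not containing $\fa$. Let $Y_i$ be the blowup of $\Spec(R/\p_i)$ in a nonzero ideal. Set $Y=\coprod_iY_i$ and $B=\mathrm R\Gamma(Y,\mathcal O_Y)$. For each $x\in\fa$, there is a morphism $B\to R$ in $\D(R)$ whose composite with the unit $R\to B$ is multiplication by an element $x'$ with $x'-x\in\Gamma_\fa(R)$. If $R$ is reduced, then $x'=x$.
\end{lemma}

\begin{proof}
Since $Y$ is proper over $R$, we have $B\in\D^f(R)$. So there are maps $\beta\colon B\to P$ and $\alpha\colon P\to B$ with $P$ perfect and $\alpha\beta=x$. Consider
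$$B\longrightarrow\RHom_R(B,B)\longrightarrow\RHom_R(P,P)\longrightarrow R.$$
The first map is adjoint to the cup product, the second is $g\mapsto\beta g\alpha$, and the third is the trace of the perfect complex $P$. The unit is sent to the trace $x'$ of $\beta\alpha$.

Let $\p$ be a prime such that $R_\p$ is a field. Over $R_\p$, the maps $\beta\alpha$ and $\alpha\beta$ have the same trace. If $\fa\not\subseteq\p$, then $B_\p\cong R_\p$, so this trace is $x$. If $\fa\subseteq\p$, then $B_\p=0$ and $x=0$ in $R_\p$. In both cases $x'=x$ in $R_\p$. This settles the reduced case.

In general, if $\fa\not\subseteq\q$, then $R_\q$ is a regular local ring by \ref{facts}(3), so it embeds in one of the fields $R_\p$. Thus $x'-x$ is supported in $V(\fa)$.
\end{proof}

\begin{theorem}\label{uniform}
Assume $\dim(R)\leq d$ with $d\geq1$, and let $\fa\subseteq\ann_R\D_{\sg}(R)$ be an ideal. Set $c=0$ if $R$ is reduced, and otherwise choose $c$ with $\fa^c\,\Gamma_\fa(R)=0$. Then
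$$\fa^{c+d+1}\subseteq\CA^{2d}(R).$$
\end{theorem}

\begin{proof}
For $X=\Omega^{2d-1}_R(M)$ with Auslander transpose $\Tr X$, one has
$$\underline{\End}_R(X)\cong\Tor_1^R(X,\Tr X)\cong\Tor^R_{2d}(M,\Tr X);$$
see \cite[Lemma 3.9]{Yoshino}. By \ref{facts}(1), it suffices to show that $\fa^{c+d+1}$ kills $\Tor^R_{2d}(M,N)$ for all $M,N\in\mo(R)$. The hypotheses localize, so we may assume that $(R,\m)$ is local.

Let $F$ and $F'$ be resolutions of $M$ and $N$ by finitely generated free modules. Write $I_r(\partial)$ for the ideal of $r\times r$ minors of a matrix $\partial$. In Lemma \ref{trace}, take $Y_i$ to be the blowup in the product of those images in $R/\p_i$ of the ideals
$$I_r(\partial)\quad\text{and}\quad I_r(\partial)+\fa I_{r-1}(\partial)\qquad(r\geq1)$$
that are nonzero. Here $\partial$ runs through the differentials $\partial_1,\dots,\partial_{3d}$ of $F$ and $F'$. Let $O$ be the local ring of $Y$ at a closed point. It is a domain, the map $R\to O$ is local, and all the displayed ideals become principal in $O$.

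\emph{Step 1: decomposition over $O$.}
A matrix over a local domain whose ideals of minors are all principal is equivalent to a diagonal matrix with nonzero entries $a_1\mid a_2\mid\cdots$, and then $I_r=(a_1\cdots a_r)$. To see this, choose an entry $a_1$ generating $I_1$ and clear its row and column. The remaining matrix $\partial'$ satisfies $I_r(\partial)=a_1I_{r-1}(\partial')$, so induction applies.

In particular, the kernels of $\partial_1,\dots,\partial_{3d}$ over $O$ are free direct summands. Moreover, $F\otimes_RO$ has torsion homology in positive degrees, since each $R_{\p_i}$ is a field. It follows that $F\otimes_RO$ is the direct sum of a free module in degree $0$, a complex concentrated in degrees $\geq3d$, and complexes
$$O\xrightarrow{\ a\ }O\quad\text{in degrees }n+1,\ n,\qquad a\neq0,\quad0\leq n<3d.$$
Each $a$ is a diagonal entry $a_r$ of $\partial_{n+1}$. The same holds for $F'$.

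\emph{Step 2: if $n\geq d$, then $\fa O\subseteq aO$.}
We may assume that $O$ is not a field; then $\m O\neq0$. The ideal
$$(I_r+\fa I_{r-1})O=a_1\cdots a_{r-1}(aO+\fa O)$$
is principal, so $aO+\fa O=bO$ for some $b$. Choose a discrete valuation ring $V\supseteq O$ dominating $O$. The module $V/aV$ is a direct summand of $\Tor_n^R(M,V)$, or of $\Tor_n^R(N,V)$, so it is killed by $\fa$ by Lemma \ref{valuation}. Hence $a/b\in O$ is a unit in $V$, and therefore in $O$.

\emph{Step 3: descent to $R$.}
By Step 2, elements of $\fa$ are null-homotopic on the two-term summands with $n\geq d$, and hence on their tensor products with any complex. A tensor product of two summands lying in degrees $\leq d$ has no homology in degrees $\geq2d$, since its differential in degree $2d$ is injective. Thus $\fa$ kills the homology sheaves
$$\mathcal H_n=\mathcal H_n(F\otimes_RF'\otimes_R\mathcal O_Y)\qquad\text{for }2d\leq n<3d.$$
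The closed fiber of $Y$ has dimension at most $d-1$. By the theorem on formal functions, $\h^j(Y,-)$ vanishes on coherent sheaves for $j\geq d$. The hypercohomology spectral sequence therefore filters $\h_{2d}(M\lo_RN\lo_RB)$ by subquotients of $\h^j(Y,\mathcal H_{2d+j})$ with $0\leq j<d$. So this module is killed by $\fa^d$.

Let $x\in\fa$, and take $x'$ as in Lemma \ref{trace}. Multiplication by $x'$ on $\Tor^R_{2d}(M,N)$ factors through $\h_{2d}(M\lo_RN\lo_RB)$, so $\fa^dx'$ kills $\Tor^R_{2d}(M,N)$. Since $\fa^c(x'-x)=0$, so does $\fa^{c+d}x$.
\end{proof}

Together with \ref{facts}(2), this proves Theorem \ref{T1}. For rings that are local or have a dualizing complex, Kimura \cite{Kimura} proved that $\CA(R)$ and $\CA^{d+1}(R)$ have the same radical. With a dualizing complex, we can lower the exponent to two at the cost of an unspecified degree.

\begin{proposition}\label{square}
If $R$ has a dualizing complex $D$, then $(\ann_R\D_{\sg}(R))^2\subseteq\CA(R)$.
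\end{proposition}

\begin{proof}
Let $x,y\in\ann_R\D_{\sg}(R)$. Factor $y\colon D\to D$ through a perfect complex and apply $\RHom_R(-,D)$. This factors $y\colon R\to R$ through a bounded complex $J$ of injective modules, lying in cohomological degrees $<n$, say.

Let $F$ be a resolution of $M\in\mo(R)$ by finitely generated free modules. The map $x\colon M\to M$ factors through a perfect complex, and hence through a truncation $F_{\leq s}$. So $xy\colon M\to M$ factors through $F_{\leq s}\otimes_RJ$. This is again a bounded complex of injectives in cohomological degrees $<n$. Thus $xy$ kills $\Ext_R^{\geq n}(-,M)$, and $n$ does not depend on $M$.
\end{proof}

\section{Strong generation of singularity categories}

In this section we prove Theorem \ref{T2}. Part (1) is a counterpart of the lower bounds for the dimension of $\D^f(R)$ in \cite{Rouquier,Mifune}. In the singularity category, all degrees of a resolution of the generator must be controlled at once. Lemma \ref{generic} provides this control.

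\begin{chunk}\label{L(A)}
For a commutative ring $A$, let $\mathcal L(A)$ be the thick subcategory of $\D(A)$ generated by all complexes of free modules with zero differential, bounded or not. Derived base change preserves these categories.

If $A$ has finite global dimension, then $\mathcal L(A)=\D(A)$. Indeed, a complex is an extension of its boundaries by its cycles, and these graded modules have finite projective resolutions.

By \ref{ghost}, for each $W\in\mathcal L(A)$ there is an integer $l\geq1$ with the following property: if each map in a chain $Z_0\to\cdots\to Z_l$ in $\D(A)$ is zero on homology, then so is $W\lo_AZ_0\to W\lo_AZ_l$.
\end{chunk}

\begin{lemma}\label{generic}
Let $\p\in\Spec(R)$, $A=R/\p$, and $X\in\D^f(R)$. There is $f\in R\setminus\p$ such that $(X\lo_RA)_f\in\mathcal L(A_f)$.
\end{lemma}

\begin{proof}
We use induction on $\dim(R_\p)$, and we freely invert elements outside $\p$.

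Suppose $\dim(R_\p)>0$. Choose $y\in\p$ with $\dim(R_\p/yR_\p)<\dim(R_\p)$. Replacing $y$ by a power, assume $(0:y)=(0:y^2)$. Let $K=R\oplus Re$ be the Koszul dg algebra on $y$. Its dg subalgebra $E=R\oplus yRe$ maps quasi-isomorphically to $R'=R/(y^2)$, compatibly with the maps to $A$. The composite
$$X\lo_RA\cong(X\lo_RE)\lo_EA\to(X\lo_RK)\lo_EA\to(X\lo_RK)\lo_KA\cong X\lo_RA$$
is the identity. Its middle term is $X'\lo_{R'}A$, where $X'=(X\lo_RK)\lo_ER'$ lies in $\D^f(R')$. The induction hypothesis applies to $X'$.

Now suppose that $\Lambda=R_\p$ is Artinian, with residue field $\kappa$ of characteristic $\ell\geq0$. The complexes $X$ satisfying the conclusion form a thick subcategory, which contains $R/\q$ for every prime $\q\neq\p$. So we may take $X=A$.

By Cohen's structure theorem, there is a local map $C\to\Lambda$ inducing an isomorphism of residue fields, where $C=\kappa$ if $\ell=0$, and $C$ is a discrete valuation ring with uniformizer $\ell$ otherwise. The map $\Z\to C$ is regular. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $C$ is a filtered colimit of smooth $\Z$-algebras.

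Choose elements $b_0=1,b_1,\dots,b_r$ generating the successive factors of a descending composition series of $\Lambda$. If $\ell=0$, they form a basis over $C$. If $\ell>0$, they generate the $C$-module $\Lambda$ with defining relations of the form $\ell b_i=\sum_{j>i}c_{ij}b_j$. For $i,j\geq1$, the product $b_ib_j$ is a $C$-linear combination of the $b_h$ with $h>\max\{i,j\}$. These data involve finitely many coefficients and identities. Hence they descend to a smooth $\Z$-algebra $C_0$ in the colimit, and define a finite $C_0$-algebra $\Lambda_0$ with $\Lambda_0\otimes_{C_0}C\cong\Lambda$.

Set $\p_0=(b_1,\dots,b_r)\Lambda_0$ and $A_0=\Lambda_0/\p_0=C_0/\ell C_0$. The ring $A_0$ has finite global dimension. When $\ell>0$, the matrix of relations is triangular with the nonzerodivisor $\ell$ on the diagonal. In both cases, it follows that $\Lambda_0\lo_{C_0}C\cong\Lambda$, and that $\p_0$ has a finite filtration with factors isomorphic to $A_0$. In particular,
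$$A_0\lo_{\Lambda_0}\Lambda\cong A_0\lo_{C_0}C\cong\kappa.$$
Since $\Lambda_0$ is finitely presented over $\Z$, after inverting an element we may assume that $\Lambda_0\to\Lambda$ factors through $R$. After inverting another one, we have $\p_0R=\p$ and $\Tor_1^{\Lambda_0}(A_0,R)=0$, as these finitely generated $R$-modules have the stated properties at $\p$.

For $i\geq1$ we have $\Tor^{\Lambda_0}_{i+1}(A_0,R)\cong\Tor_i^{\Lambda_0}(\p_0,R)$. Using the filtration of $\p_0$, induction gives $\Tor_i^{\Lambda_0}(A_0,R)=0$ for all $i\geq1$. Thus $A\cong A_0\lo_{\Lambda_0}R$, and
$$A\lo_RA\cong(A_0\lo_{\Lambda_0}A_0)\lo_{A_0}A.$$
This lies in $\mathcal L(A)$ by \ref{L(A)}.
\end{proof}

\begin{theorem}\label{finite sing}
If $\D_{\sg}(R)$ has a strong generator, then $\dim\Sing(R)<\infty$.
\end{theorem}

\begin{proof}
Write $\D_{\sg}(R)=\thick^t(G)$ with $t\geq1$. The set $\Sing(R)$ is closed by \ref{facts}(3). Suppose its dimension is infinite, and choose $\p\in\Sing(R)$ maximal such that $A=R/\p$ has infinite dimension. For $0\neq f\in A$, the primes of $A$ containing $f$ have height at most $\dim(A/fA)+1<\infty$. Hence $A_f$ has infinite dimension. By Lemma \ref{generic}, we may therefore assume that $G\lo_RA\in\mathcal L(A)$. Let $l$ be the integer given by \ref{L(A)}, and set $N=lt$.

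The depths of the localizations of $A$ are unbounded; see \cite[Lemma 1.4]{CFF}. Localizing preserves $l$ and $t$. So we may assume that $R$ is local and that its maximal ideal contains an $A$-regular sequence $\mathbf y=y_1,\dots,y_N$. Consider the shifted Koszul complexes
$$Z_j=K(y_{j+1},\dots,y_N;A)[j]\qquad(0\leq j\leq N)$$
and the natural projections $Z_j\to Z_{j+1}$. These maps are zero on homology, since $Z_j$ has homology only in degree $j$. Define
$$T_j(X)=\prod_{i\geq0}\h_i(X\lo_RZ_j)\Big/\bigoplus_{i\geq0}\h_i(X\lo_RZ_j).$$
These homological functors vanish on perfect complexes, so they descend to $\D_{\sg}(R)$. By the choice of $l$, each $T_j\to T_{j+l}$ vanishes on all shifts of $G$. By \ref{ghost}, the transformation $T_0\to T_N$ is zero.

Let $K=K(\mathbf y;R)$ and $X=K\otimes_RA$, so that $X\lo_RZ_j\cong A\lo_R(K\otimes_RZ_j)$. In $\D(A)$, the map $K\otimes_RZ_0\to K\otimes_RZ_N$ is the projection of $K(\mathbf y;A/\mathbf yA)$ onto its top term. This is a split epimorphism, since that complex has zero differential. Hence $T_0(X)\to T_N(X)$ is surjective, and $T_N(X)=0$.

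On the other hand, $\Tor_i^R(A,A)\neq0$ for all $i\geq0$, because $R_\p$ is singular. The Koszul long exact sequences and Nakayama's lemma give $\h_i(X\lo_RA)\neq0$ for all $i\geq0$. So $T_N(X)\neq0$, a contradiction.
\end{proof}

The next lemma adapts the proof of \cite[Theorem 4.17]{DLMO}, where $R/I$ is Artinian.

\begin{lemma}\label{gluing}
Let $I$ be an ideal such that $\mo(R/I)$ has a strong generator. There exist $G\in\mo(R)$ and $s,t\geq0$ such that $\Omega^s_R(X)\in|G|_t$ for every $X\in\mo(R)$ with $I\subseteq\ca^1_R(X)$.
\end{lemma}

\begin{proof}
Let $I$ have $n$ generators, and suppose $\Omega^s_{R/I}(\mo(R/I))\subseteq|H|_u$ with $u\geq1$. By \cite[Theorem 3.1(1)]{BHST}, there is $L\in\mo(R/I)$ with
$$X\in\Big|R\oplus\bigoplus_{j=0}^n\Omega_R^j(L)\Big|_{n+1}.$$
By \cite[Remark 3.9]{DLT}, we have
$$\Omega^s_R(L)\in\Big|R\oplus\Omega^s_{R/I}(L)\oplus\bigoplus_{j<s}\Omega^j_R(I)\Big|_{s+1}.$$
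So $\Omega^s_R(L)\in|H'|_{(s+1)u}$, where $H'=R\oplus H\oplus\bigoplus_{j<s}\Omega^j_R(I)$. By the horseshoe lemma, we may take $G=\bigoplus_{j=0}^n\Omega^j_R(H')$ and $t=(n+1)(s+1)u$.
\end{proof}

\begin{theorem}\label{main}
Assume $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ for all $\p\in\Sing(R)$. The following are equivalent.
\begin{enumerate}
\item $\D_{\sg}(R)$ has a strong generator.
\item $V(\ann_R\D_{\sg}(R))=\Sing(R)$, and this set has finite dimension.
\item $\mo(R)$ has a point-wise strong generator.
\end{enumerate}
If $\dim(R)<\infty$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $V(\CA(R))=\Sing(R)$.
\item $\mo(R)$ has a strong generator.
\item $\D^f(R)$ has a strong generator.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(1)$ and $(5)\Rightarrow(6)\Rightarrow(1)$ are in \ref{generators}. The implication $(1)\Rightarrow(2)$ follows from \ref{facts}(3) and Theorem \ref{finite sing}.

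Suppose $\Sing(R)=V(I)$ has finite dimension. For each $\p\in V(I)$, Theorem \ref{uniform} applied to the domain $R/\p$ gives $\CA(R/\p)\neq0$. By \ref{DLT}, $\mo(R/I)$ has a strong generator, so Lemma \ref{gluing} applies to $I$.

$(2)\Rightarrow(3)$: Take $I=\ann_R\D_{\sg}(R)$. For each $M\in\mo(R)$, we have $I\subseteq\ca^1_R(\Omega^i_R(M))$ for some $i$, by \ref{facts}. Hence $\Omega_R^{s+i}(M)\in|G|_t$, with $G$ and $t$ independent of $M$.

Now assume $\dim(R)<\infty$. Then $(2)\Rightarrow(4)$ by Theorem \ref{T1}. For $(4)\Rightarrow(5)$, repeat the preceding argument with $I=\CA(R)$. This time $i$ can be chosen independently of $M$.
\end{proof}

\begin{corollary}\label{all primes}
For any commutative Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $\D_{\sg}(R/\p)$ has a strong generator for all $\p\in\Spec(R)$.
\item $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ and $\dim\Sing(R/\p)<\infty$ for all $\p\in\Spec(R)$.
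\end{enumerate}
If they hold and $\dim(R)<\infty$, then $\mo(R/I)$, $\D^f(R/I)$, and $\D_{\sg}(R/I)$ have strong generators for every ideal $I$.
\end{corollary}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from \ref{facts}(3) and Theorem \ref{finite sing}. If (2) holds and $\dim(R)<\infty$, then $\CA(R/\p)\neq0$ for all $\p$ by Theorem \ref{uniform}, and \ref{DLT} gives the last assertion.

For $(2)\Rightarrow(1)$, we may assume that $R$ is a domain and treat $\p=0$. By \ref{facts}(3), the regular locus of each prime quotient of $R$ contains a nonempty open set. Nagata's criterion \cite[Theorem 24.4]{Matsumura} shows that $\Sing(R)=V(I)$ for some ideal $I$, say with $n$ generators.

Set $R'=(1+I)^{-1}R$. As $IR'$ lies in the Jacobson radical, $\dim(R')\leq\dim(R/I)+n<\infty$. The ring $R'$ inherits (2), so $\D_{\sg}(R')$ has a strong generator by the first paragraph. By \ref{facts}(3), some power $I^e$ annihilates $\D_{\sg}(R')$.

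Then $I^e\subseteq\ca_R(M)$ for every $M\in\mo(R)$. Indeed, this can be checked locally; the primes in $V(I)$ survive in $R'$, and $R$ is regular at all other primes. Thus $V(\ann_R\D_{\sg}(R))=\Sing(R)$, and Theorem \ref{main} applies.
\end{proof}

The dimension condition in Corollary \ref{all primes}(2) does not follow from the other condition.

\begin{example}\label{infinite example}
Let $T$ be Nagata's regular domain of infinite Krull dimension over $\mathbb Q$; see \cite[Appendix, Example 1]{Nagata}. Its proper quotients are semilocal, and its local rings are essentially of finite type over fields. Set
$$R_0=T[v,w]/(w^2-v^3),\qquad R=(1+(v,w))^{-1}R_0,\qquad P=(v,w)R.$$
Then $R$ is a domain, $P$ is a singular prime of height one, and $R/P=T$. By Theorem \ref{finite sing}, $\D_{\sg}(R)$ has no strong generator. We check that $\ann_{R/\p}\D_{\sg}(R/\p)\neq0$ for every prime $\p$.

For $\p=P$ this holds as $T$ is regular. For $\p=0$, note that a sufficiently high syzygy $X$ of any module in $\mo(R_0)$ is projective over $T[v]$. The $R_0$-linear map $X\to R_0\otimes_{T[v]}X$ given by $m\mapsto w\otimes m+1\otimes wm$ then factors $2w\colon X\to X$ through a projective module. So $2w$ annihilates $\D_{\sg}(R_0)$, and hence $\D_{\sg}(R)$.

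Any other $\p$ has nonzero image in $T$. Since $P$ lies in the Jacobson radical, $R/\p$ is semilocal. Each of its local rings is a domain essentially of finite type over a field, so it has nonzero cohomological annihilator by \cite{IT}. For each maximal ideal, choose a nonzero element of $R/\p$ lying in that annihilator. Their product annihilates $\D_{\sg}(R/\p)$ by \ref{facts}.
\end{example}

\section{Singularity categories versus derived categories}

In this section we prove Theorem \ref{T3}. The ring $R$ is obtained by intersecting a complete local ring with a dense subring of its total quotient ring, in the spirit of Ferrand and Raynaud \cite{FR}. The algebra $C$ below is known for the unusual behavior of its free resolutions; see Roos \cite{Roos}.

\begin{chunk}\label{complete ring}
Set $V=\mathbb F_2[[x]]$ and $K=V[1/x]$, and define
$$B=K[a,b]/(a,b)^2,\qquad C=B[a',b']/(a',b')^2.$$
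Set $y=a+a'$ and $z=xa$. Let $S\subseteq C$ be the $V$-subalgebra generated by $y,z,b,b'$. The square of each generator is zero, as the characteristic is two. All products of three generators are zero, and
$$zb=0,\qquad zb'=x\cdot yb'.$$
Thus $S=V\oplus\n$, where the nilpotent ideal $\n$ has the $V$-basis
\begin{equation}\label{basis}
y,\quad z,\quad b,\quad b',\quad yz,\quad yb,\quad yb',\quad bb'.
\end{equation}
The ring $S$ is complete local, and $S[1/x]=C$. We regard $V=S/\n$ as an $S$-module.

Let $\rho\colon C\to B$ be the quotient by $(a',b')$, and set $G=\rho(S)=V\oplus Va\oplus Vb$. Then $y,z,b,b'$ act on $G$ as $a,xa,b,0$, respectively.

Choose $\phi,\psi\in V$ algebraically independent over $\mathbb F_2(x)$. The subring $\mathbb F_2[x,\phi+a,\psi+b]$ of $B$ maps injectively to the residue field $K$, so it generates a subfield $F\subseteq B$. This field is dense in $B$ for the $x$-adic topology: its closure is a subring containing $K$, and hence $a$ and $b$. Therefore the Artinian local ring $Q=F\oplus Fa'\oplus Fb'$ is dense in $C$. Set
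$$R=Q\cap S,\qquad\p=R\cap(Fa'\oplus Fb'),\qquad A=R/\p.$$
\end{chunk}

\begin{lemma}\label{ring}
$R$ is a one-dimensional Noetherian local ring, $x$ is a nonzerodivisor in its maximal ideal, and $\p^2=0$. Moreover, $R[1/x]=Q$, $\widehat R=S$, and $\widehat A=G$.
\end{lemma}

\begin{proof}
Since $x$ is a unit in $Q$, we have $R[1/x]=Q$ and $R\cap x^nS=x^nR$. As $Q$ is dense and $x^nS$ is open in $C$, it follows that $R/x^nR\cong S/x^nS$ for all $n$. An element of $R$ that is a unit in $S$ is not nilpotent, so it is a unit in $Q$, and hence in $R$. Thus $R$ is local, and its only primes are $\p$ and the maximal ideal $\m$. The ideal $\m$ is finitely generated because $R/xR$ is finite. By Cohen's criterion (a ring whose primes are finitely generated is Noetherian), $A$ is Noetherian.

Identify $A$ with $\rho(R)\subseteq F\cap G$. For $f\in F\cap G$, the set of $j\in(a',b')C$ with $f+j\in S$ is nonempty and open in $(a',b')C$, so it meets $Fa'\oplus Fb'$. Hence $A=F\cap G$, and density gives $A/x^nA\cong G/x^nG$ as before.

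Finally, $S\subseteq G\oplus Ga'\oplus Gb'$, so $\p$ is an $A$-submodule of $Aa'\oplus Ab'$. It is therefore finitely generated, and $R$ is Noetherian by Cohen's criterion. The remaining assertions follow.
\end{proof}

The key point is that the syzygies of the single module $G$ produce all the modules $V/x^nV$.

\begin{proposition}\label{summand}
For each $n\geq1$, there is a $(2n+1)$-st syzygy $\Omega$ of the $S$-module $G$ such that $V/x^nV$ is a direct summand of $\Omega/x^n\Omega$.
\end{proposition}

\begin{proof}
Let $P$ be the normalized bar resolution of $G$, with $P_i=S\otimes_V\n^{\otimes i}\otimes_VG$. It is a free resolution over $S$. There are no signs in characteristic two, so $\partial(s[n_1|\cdots|n_i]m)$ is the sum of all the terms obtained by multiplying two adjacent entries.

We have $\Hom_S(P,V)=U\otimes_VG^*$, where $(-)^*=\Hom_V(-,V)$ and $U$ is the tensor algebra on $\n^*$. Here $U$ is a dg algebra whose differential is dual to the multiplication of $\n$, and $U\otimes_VG^*$ is a dg $U$-module.

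Let $\eta,\zeta,\beta,\gamma,\lambda,\mu,\nu,\sigma$ be the basis dual to \eqref{basis}, in that order, and write $[u,v]=uv+vu$. Then $\eta,\zeta,\beta,\gamma$ are cocycles, and
$$d\lambda=[\eta,\zeta],\qquad d\mu=[\eta,\beta],\qquad d\nu=[\eta,\gamma]+x[\zeta,\gamma],\qquad d\sigma=[\beta,\gamma].$$
Let $e,f,g$ be the basis of $G^*$ dual to $1,a,b$. Then
$$de=0,\qquad df=(\eta+x\zeta)e,\qquad dg=\beta e.$$

Let $U'$ be the dg subalgebra generated by the seven letters other than $\sigma$. In $\h(U')$, the derivation $\ad_\eta=[\eta,-]$ kills $\beta$ and $\zeta$, and it sends $\gamma$ to $x\ad_\zeta(\gamma)$. Hence
$$\ad_\eta^n([\beta,\gamma])=x^n[\beta,\ad_\zeta^n(\gamma)]\quad\text{in }\h(U').$$
Since $d(\ad^n_\eta(\sigma))=\ad_\eta^n([\beta,\gamma])$, there is $w\in U'$ of degree $n+1$ such that
$$\Pi=\ad^n_\eta(\sigma)+w$$
is a cocycle modulo $x^n$. The coefficient of the word $\sigma\eta^n$ in $\Pi$ is $1$.

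In the cohomology of the dg submodule $Ue\oplus Uf$, we have $\eta e=x\zeta e$. As $\eta$ commutes with $\beta$ and $\zeta$ in $\h(U)$, this gives
$$\eta^n\beta e=\beta\eta^ne=x^n\beta\zeta^ne.$$
Since $d(\eta^ng)=\eta^n\beta e$, there is $w'\in Ue\oplus Uf$ of degree $n$ such that
$$\Theta=\eta^ng+w'$$
is a cocycle modulo $x^n$. The coefficient of $\eta^ng$ in $\Theta$ is $1$.

The product $\Pi\Theta$ is a cocycle modulo $x^n$ of degree $2n+1$. It therefore induces an $S$-linear map $\pi\colon\Omega\to V/x^nV$, where $\Omega=\partial(P_{2n+1})$. Consider the element
$$c=1\,[\,bb'\,|\,y\,|\cdots|\,y\,]\,b\in P_{2n+1},$$
with $2n$ copies of $y$. The coefficient of $\sigma\eta^{2n}g$ in $\Pi\Theta$ is $1$, so $\pi(\partial c)=1$. We have $bb'y=y^2=0$ in $S$ and $y\cdot b=0$ in $G$. Hence
$$\partial c=bb'\,[\,y\,|\cdots|\,y\,]\,b,$$
and this element is killed by $\n$. So $1\mapsto\partial c$ defines an $S$-linear map $V\to\Omega$. Modulo $x^n$, it is a section of $\pi$.
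\end{proof}

\begin{theorem}\label{counterexample}
The ring $R$ of \ref{complete ring} has the following properties.
\begin{enumerate}
\item $\D_{\sg}(R)=\thick^{10}(A)$.
\item $\D^f(R)$ has no strong generator.
\item $\mo(R)$ has no point-wise strong generator.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{ring}, we may identify the modules of finite length over $R$ and over $S$. Write $V_n=V/x^nV$.

(1) By Schanuel's lemma, the module $\Omega$ in Proposition \ref{summand} is a direct summand of $X\otimes_RS$, where $X$ is the sum of $\Omega_R^{2n+1}(A)$ and a free module. Thus $V_n$ is a direct summand of $X/x^nX$. The element $x$ is regular on $X$, and $X\cong A[-2n-1]$ in $\D_{\sg}(R)$. Hence $V_n\in\thick^2(A)$ for every $n$.

An $A$-module $M$ of finite length is a $G$-module, and both $(a,b)M$ and $M/(a,b)M$ are direct sums of modules $V_n$. So $M\in\thick^4(A)$. Every finitely generated module over the one-dimensional domain $A$ has a free submodule of finite colength, so it lies in $\thick^5(A)$. Since $\p^2=0$, every finitely generated $R$-module is an extension of two such modules. This proves (1).

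(2) Suppose $\D^f(R)=\thick^t(X)$. Consider the subring $\Lambda=V\oplus Vz\oplus Vb$ of $S$, for which $\Lambda[1/x]=B$. Completion followed by restriction of scalars gives an exact functor $\Phi\colon\D^f(R)\to\D_{\sg}(\Lambda)$ with $\Phi(V_n)=V_n$.

The complex $X[1/x]$ is built from the residue field $F$ of $Q$, the ring $C$ is flat over $Q$, and $F\otimes_QC=B$. Hence $(X\otimes_RS)[1/x]$ is perfect over $B$. By \ref{facts}, some power $x^h$ annihilates $\Phi(X)$. Then $x^{ht}$ annihilates every $V_n$ in $\D_{\sg}(\Lambda)$, so it kills $\Tor_i^\Lambda(V_n,V)$ for $i\gg0$. But $(z,b)^2=0$, so $\Tor_i^\Lambda(V_n,V)\cong V_n^{\oplus2^i}$. This is a contradiction for $n>ht$.

(3) Let $N$ be the image of $S$ in $C/(a,b)C$. Then $N[1/x]=K\oplus Ka'\oplus Kb'\cong K\otimes_FQ$ is free over $Q$. So for any $X\in\mo(R)$, the finitely generated $S$-module $\Tor_1^R(X,N)$ is killed by some power $x^h$. If $\Omega^s_R(V_n)\in|X|_t$, then $x^{ht}$ kills $\Tor^R_{s+1}(V_n,N)$.

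On the other hand, for every $i\geq0$,
$$\Tor^S_i(V,N)[1/x]\cong\Tor_i^C(K,C\otimes_BK)\cong\Tor_i^B(K,K)\neq0.$$
So $\Tor_i^S(V,N)$ has positive rank over $V$. Its reduction modulo $x^n$ embeds in $\Tor_i^S(V_n,N)\cong\Tor_i^R(V_n,N)$, which is therefore not killed by $x^{n-1}$. Hence, for $n>ht$, no syzygy of $V_n$ lies in $|X|_t$.
\end{proof}

\begin{remark}
The implication $(2)\Rightarrow(1)$ of Theorem \ref{main} also needs the hypothesis of that theorem. Indeed, $\D_{\sg}(A)$ has no strong generator, since otherwise Corollary \ref{all primes} would contradict Theorem \ref{counterexample}(2). The ring $A'=A[\varepsilon]/(\varepsilon^2)$ is singular at every prime, so it satisfies condition (2) of Theorem \ref{main}. Restriction of scalars gives an essentially surjective exact functor $\D_{\sg}(A')\to\D_{\sg}(A)$, so $\D_{\sg}(A')$ has no strong generator.
\end{remark}

\end{document}
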